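\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\periph}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GL}{\mathrm{GL}}
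\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\title[Relatively Anosov representations of cubulated groups]{On relatively Anosov representations of relatively cubulated groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a relatively hyperbolic group acting relatively geometrically on a CAT(0) cube complex admits a relatively Anosov representation if and only if its peripheral subgroups are virtually nilpotent. The representation can be chosen to be integral and orthogonal, and to preserve a properly convex domain.

The theorem applies to $C'(1/6)$ quotients of free products of nilpotent groups. We also deduce that every closed nilmanifold is the boundary of a compact aspherical manifold whose fundamental group is Anosov relative to that of the boundary.
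\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The fundamental group of a geometrically finite hyperbolic orbifold obeys two algebraic constraints: its cusp groups are virtually abelian, and it is hyperbolic relative to them. A hyperbolization theorem asserts that, within some class of groups, such constraints are the only ones. The model is Thurston's theorem for Haken $3$-manifolds. In this article we prove a theorem of this kind in convex projective geometry, where cusps are far more varied.

\subsection{Round cusps and relatively Anosov groups}

A discrete subgroup of $\PGL(n,\R)$ is \emph{$P_1$-divergent} if the ratio of the two largest singular values tends to infinity along every injective sequence. It then has a limit set in the space of point-hyperplane flags. It is \emph{transverse} if distinct limit flags are transverse, in which case it acts on its limit set as a convergence group. The following notion of geometric finiteness comes from \cite{KL,ZZ}; we use the formulation of \cite{Fle}.

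\begin{definition}
A representation $\rho:G\to\PGL(n,\R)$ with finite kernel is \emph{$P_1$-Anosov relative to} a collection $\periph$ of subgroups if $\rho(G)$ is transverse, every limit flag is conical or bounded parabolic, and the stabilizers of the parabolic flags are the conjugates of the members of $\periph$.
\end{definition}

The group $G$ is then hyperbolic relative to $\periph$, and the members of $\periph$ are virtually nilpotent \cite[Prop.~2.10]{TZ}.

Fl\'echelles \cite{Fle} characterized the holonomies of the cusps of \emph{round} (strictly convex and $\mathcal C^1$) projective orbifolds: they are the $P_1$-divergent groups with a single limit flag that preserve a properly convex domain. Together with a companion paper, which generalizes an example of Cooper \cite{Coo}, this shows that every finitely generated virtually nilpotent group is a cusp group. Ping-pong then places these cusps in non-elementary relatively Anosov groups, which are free products. This settles the problem for a cusp in isolation. The global problem is the following.

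\begin{question}[compare {\cite[Question~7.2]{TZ}}]\label{q:main}
Which groups that are hyperbolic relative to virtually nilpotent subgroups admit a relatively Anosov representation?
\end{question}

In the absence of cusps, Douba, Fl\'echelles, Weisman and Zhu \cite{DFWZ} proved that every cubulated hyperbolic group admits an Anosov representation. They start from the virtual embedding into a right-angled Coxeter group given by \cite{HW08,Ago}. No such embedding exists once a cusp group contains the Heisenberg group.

\subsection{Characterization among relatively cubulated groups}

Throughout, $G$ is finitely generated and hyperbolic relative to a finite non-empty collection $\periph$ of infinite proper subgroups. Einstein and Groves introduced a notion of cubulation that puts no restriction on these subgroups.

\begin{definition}[\cite{EG20}]
An action of $G$ on a CAT(0) cube complex is \emph{relatively geometric} if it is cocompact, each member of $\periph$ fixes a point, and each infinite cell stabilizer has finite index in a conjugate of a member of $\periph$. If there is such an action, $(G,\periph)$ is \emph{relatively cubulated}.
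\end{definition}

Our main result answers Question \ref{q:main} for this class.

\begin{theorem}[see Section \ref{s:proof}]\label{thm:main}
Let $(G,\periph)$ be relatively cubulated. The following are equivalent:
\begin{enumerate}[(i)]
\item the members of $\periph$ are virtually nilpotent;
\item $G$ admits a representation that is $P_1$-Anosov relative to $\periph$;
\item $G$ admits such a representation which preserves a properly convex domain and takes values in $\mathrm O(b,\Z)$, for some non-degenerate integral symmetric bilinear form $b$.
\end{enumerate}
\end{theorem}

In (iii), each peripheral subgroup is sent to the holonomy of a round cusp, by the characterization recalled above. Work of Fl\'echelles, Islam and Zhu announced in \cite{Fle}, which we do not use, relates such representations to geometrically finite actions on round domains. We obtain no bound on the dimension, and we do not prescribe the cusp holonomies in advance.

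\subsection{Examples with prescribed cusp groups}

Einstein and Ng \cite[Thm.~1.1]{EN} relatively cubulated small cancellation free products. Hence the cusp groups of \cite{Fle} may be subjected to arbitrary small cancellation relations.

\begin{corollary}
Let $G$ be the quotient of a free product of finitely generated infinite virtually nilpotent groups $A_1,\dots,A_k$, $k\geq2$, by a finite set of relators satisfying the $C'(1/6)$ condition. Then $G$ has an integral representation that is $P_1$-Anosov relative to $\{A_1,\dots,A_k\}$.
\end{corollary}

Cusp groups of rank one lattices are virtually of nilpotency class at most two. Our second application gives manifolds which resemble the quotients by such lattices, but whose cusps are arbitrary nilmanifolds.

\begin{corollary}[see Prop.~\ref{prop:hyp}]\label{cor:nil}
Let $\Sigma$ be a finite disjoint union of closed infranilmanifolds of the same positive dimension, and suppose that $\Sigma$ bounds. For instance, $\Sigma$ may be any closed nilmanifold. There is a compact connected aspherical manifold $W$ with $\pi_1$-injective boundary $\Sigma$ such that $\pi_1W$ has a faithful integral representation that is $P_1$-Anosov relative to the boundary subgroups.
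\end{corollary}

\subsection{Reflections over a unipotent representation}

As in Vinberg's theory \cite{Vin} and in \cite{DGK,DFWZ}, we attach a reflection to each hyperplane of the cube complex. Here infinitely many different reflections surround each cusp, and the cusp group permutes them through a virtually unipotent representation of the whole of $G$. There are two difficulties.

The first is to construct that representation. It must be faithful on a finite index subgroup of each cusp group, while hyperplane stabilizers must keep enough fixed vectors. We obtain it by obstruction theory, the obstructions lying in a cohomology group of a virtually special quotient that we show to vanish.

The second is to control products of these reflections, whose norms are unbounded. Their coefficients solve a triangular system for which we prove a boundary Harnack inequality, in the spirit of Ancona \cite{Anc}. This yields transversality and geometric finiteness, without using the results of \cite{DFWZ}.

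\subsection{Organization of the paper}

Section \ref{s:rem} collects facts on relatively geometric actions, and Section \ref{s:unip} contains two lemmas on virtually unipotent representations. Section \ref{s:ext} extends a cusp holonomy to a finite index subgroup of $G$. The representation is built in Section \ref{s:refl} and estimated in Section \ref{s:pos}. We prove Theorem \ref{thm:main} in Section \ref{s:proof} and Corollary \ref{cor:nil} in Section \ref{s:ex}.

\section{Reminders about relatively geometric actions}\label{s:rem}

Until Section \ref{s:ex}, we fix a relatively geometric action of $G$ on a CAT(0) cube complex $X$ and assume that the members of $\periph$ are virtually nilpotent.

\subsection{Cores of cusps}

Distances and geodesics are combinatorial unless stated otherwise. A \emph{half-space} is the convex subcomplex spanned by the vertices on one side of a hyperplane. Recall that a path is geodesic when it crosses no hyperplane twice, and that a shortest path between two convex subcomplexes crosses exactly the hyperplanes separating them.

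The complex $X$ is Gromov hyperbolic \cite[Prop.~3.1]{EG22}. So, for some $m$, it contains no \emph{$m$-grid}: there are no two nested sequences of $m$ hyperplanes such that every member of the first crosses every member of the second (see \cite{Gen}).

A \emph{cusp} is a coset $v=gP$ with $P\in\periph$, and $P_v$ is its stabilizer. If $v\neq v'$, then $P_v\cap P_{v'}$ is finite. The \emph{core} $C_v$ is the union of the cubes whose stabilizer has finite index in $P_v$. The cores are pairwise disjoint, compact and convex \cite[Prop.~3.5]{EG22}. We subdivide $X$ once, so that no cube meets two cores and no element exchanges the sides of a hyperplane. A vertex outside the cores is called \emph{regular}; its stabilizer and valence are finite. Let $D$ bound both $\dim X$ and the number of hyperplanes meeting a core.

Let $S_v$ be the set of hyperplanes dual to edges with exactly one endpoint in $C_v$. They do not meet $C_v$. Let $L_v$ be the graph on $S_v$ in which crossing hyperplanes are adjacent. Two such edges are dual to the same hyperplane exactly when a strip of squares along $C_v$ joins them, and two members of $S_v$ cross exactly when they do so in a square meeting $C_v$. These edges and squares have finite stabilizers. Thus $L_v$ is locally finite, and $P_v$ acts on it properly and cocompactly.

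\begin{definition}
Two disjoint hyperplanes are \emph{neighbors} if no hyperplane separates them, or if they belong to the same $S_v$. A hyperplane $H$ and a cusp $v$ are \emph{neighbors} if $H\in S_v$.
\end{definition}

The pairs of neighboring hyperplanes that lie in no common $S_v$ form finitely many $G$-orbits. Indeed they are dual to two edges with a common vertex, and either this vertex is regular or one of the edges lies in a core.

\subsection{Dehn fillings}

\begin{lemma}\label{lm:fill}
Given finitely many pairs of neighboring hyperplanes, there is a finite index normal subgroup $\Gamma<G$ with the following properties, where $N_v:=\Gamma\cap P_v$ and $N$ is generated by all the $N_v$.
\begin{enumerate}
\item $N_v$ is torsion-free nilpotent, fixes $C_v$ pointwise, and its non-trivial elements move every vertex of $L_v$ by more than $100$. The group $\Gamma$ acts freely outside the cores.
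\item $\widetilde Y:=X/N$ is a CAT(0) cube complex. The group $\pi:=\Gamma/N$ is hyperbolic and acts freely on $\widetilde Y$, with compact virtually special quotient.
\item $C_v$ embeds in $\widetilde Y$ as a convex subcomplex, and the crossing graph of the hyperplanes adjacent to its image is $L_v/N_v$.
\item No hyperplane crosses one of its $\Gamma$-translates. For each given pair $(H,K)$, no $\Gamma$-translate of $K$ meets $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose equivariantly finite index normal subgroups $N_v<P_v$ with the properties in (1). If they are deep enough, then $N\cap P_v=N_v$, the finite cell stabilizers meet $N$ trivially, and $G/N$ is hyperbolic \cite{Osi}. Moreover $X/N$ is a CAT(0) cube complex (\cite[Cor.~6.6]{GM}, see \cite[Prop.~4.1]{EG22}). The action of $G/N$ is proper and cocompact, hence virtually special \cite{Ago}. Taking for $\Gamma$ the preimage of a torsion-free normal subgroup of finite index gives (1) and (2).

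The quotient by $N$ does not change the link of a regular vertex, and divides the link of a vertex of $C_v$ by $N_v$. This gives (3), since convexity and the crossing graph are read off from these links. It also shows that, for $N_v$ deep enough, each given pair projects to a pair $(\bar H,\bar K)$ of disjoint hyperplanes. The $g\in G/N$ such that $g\bar K$ meets $\bar H$ form finitely many double cosets of hyperplane stabilizers, none containing $1$. So do the $g$ such that $g\bar H$ crosses $\bar H$, for any $\bar H$. These double cosets are separable \cite{HW08,Min}, so we get (4) by shrinking $\Gamma/N$.
\end{proof}

We will use the following results on special groups.

\begin{theorem}\label{thm:special}
Let $Y_0$ be a compact virtually special cube complex with hyperbolic fundamental group $\pi$.
\begin{enumerate}
\item \textup{(\cite[Thm.~4.25]{HW12}, \cite[Thm.~1.8]{She})} Given finitely many based local isometries from compact complexes to $Y_0$, there is a finite cover in which their based elevations are embedded and have connected intersections.
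\item \textup{(\cite{HW08}, \cite[Thm.~9.3]{HrW})} Every quasiconvex subgroup of $\pi$ is malnormal in some finite index subgroup.
\item \textup{(\cite{Wis,AGM}, \cite[Thm.~A]{PS})} If $R<\pi$ is malnormal and quasiconvex, it has a finite index normal subgroup $R'$ such that $\bar\pi=\pi/\langle\!\langle R'\rangle\!\rangle$ is virtually compact special, $R/R'$ embeds in $\bar\pi$, and $H^*(\pi,R;A)\simeq H^*(\bar\pi,R/R';A)$ for every $\bar\pi$-module $A$.
\end{enumerate}
\end{theorem}

\section{Virtually unipotent representations}\label{s:unip}

A \emph{virtually unipotent} representation of a finitely generated group $\Pi$ is a finite-dimensional representation over $\Q$ in which a finite index subgroup acts unipotently. It preserves a lattice. The class is stable under subquotients, extensions, duals, tensor products, and induction from finite index subgroups. The matrix coefficients of these representations form a $\Q$-algebra $\cO_\Pi$ of functions on $\Pi$, on which $\Pi$ acts by right translations.

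\subsection{A vanishing lemma}

The next lemma is a form of algebraic goodness in the sense of \cite{KPT}. Its proof follows the usual argument for profinite completions \cite{Lor}.

\begin{lemma}\label{lm:vanish}
If $\Pi$ is virtually compact special, then $H^2(\Pi;\cO_\Pi)=0$.
\end{lemma}
\begin{proof}
First, $H^1(\Pi;\cO_\Pi)=0$ for every finitely generated $\Pi$. A cocycle $c$ takes values in a finite-dimensional submodule, so $F(g):=c(g)(1)$ is a matrix coefficient of a virtually unipotent extension, and $c(g)=gF-F$.

Next, let $r:A\to B$ be a retraction of finitely generated groups. Writing elements of $A$ as $kb$ with $k\in\ker r$ and $b\in B$ identifies $\cO_A$ with $(\cO_A|_{\ker r})\otimes\cO_B$. For surjectivity, note that $a\mapsto F(a\,r(a)^{-1})F'(r(a))$ lies in $\cO_A$ when $F\in\cO_A$ and $F'\in\cO_B$. Thus the $B$-module $\cO_A$ is a direct sum of copies of $\cO_B$.

A non-trivial right-angled Artin group $A$ is an HNN extension of a smaller one $A_1$ over a smaller one $A_0$, and both are retracts of $A$. Their cohomology commutes with direct sums. By induction, the outer terms of the exact sequence
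\[H^1(A_0;\cO_A)\to H^2(A;\cO_A)\to H^2(A_1;\cO_A)\]
vanish, so the lemma holds for $A$. Its conclusion passes to retracts by functoriality. It is invariant under commensurability by Shapiro's lemma, as $\cO_\Pi$ is coinduced from $\cO_{\Pi'}$ when $\Pi'$ has finite index. Finally, $\Pi$ is virtually a retract of a finite index subgroup of a right-angled Artin group \cite{HW08}.
\end{proof}

\subsection{Representations with one dominating entry}

We need an orthogonal and rational version of the round cusp holonomies of Cooper and Fl\'echelles \cite{Coo,Fle}. We include a proof.

\begin{lemma}\label{lm:round}
Let $\Pi<\GL(n,\Q)$ be infinite, finitely generated and virtually unipotent. There are a virtually unipotent representation $\sigma$ of $\Pi$ preserving a symmetric bilinear form $(\cdot,\cdot)$, an invariant vector $u$ with $(\cdot,u)\neq0$, and a positive function $F$ tending to infinity on $\Pi$, such that $\sigma(g)w/F(g)\to(w,u)u$ for all $w$ as $g\to\infty$.
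\end{lemma}
\begin{proof}
Write the elements of $\Pi$ as block upper triangular matrices $(g_{ij})_{i,j\leq k}$, whose diagonal blocks range over finite groups and preserve rational Euclidean norms. Set $e=2\cdot k!$ and, using Hilbert--Schmidt norms,
\[\Phi(g)=1+\sum_{i<j}\|g_{ij}\|^{e/(j-i)}.\]
This polynomial tends to infinity on $\Pi$, which is discrete. For fixed $a,b\in\Pi$ we have $(agb)_{ij}=a_{ii}g_{ij}b_{jj}+O(\Phi(g)^{(j-i-1)/e})$, so $\Phi(agb)/\Phi(g)\to1$.

Let $E\subset\cO_\Pi$ be spanned by $1$ and the right translates of $\Phi$, and let $\tau$ be the representation on $E$. The form $\eta(\psi)=\lim\psi/\Phi$ on $E$ is rational, non-zero and invariant, and $\tau(g)/\Phi(g)$ tends to the rank one operator $u:\psi\mapsto\eta(\psi)1$. Let $\sigma$ be the conjugation action on $\End(E)$ with the trace form, and let $F(g)=\Phi(g)\Phi(g^{-1})$. Then $\sigma(g)w/F(g)\to uwu=\tr(wu)u$.
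\end{proof}

\section{Extension of a cusp holonomy}\label{s:ext}

Fix $\Gamma$ as in Lemma \ref{lm:fill} and a cusp $v$. This section proves the following.

\begin{proposition}\label{prop:ext}
There are a finite index subgroup $\Gamma_v<\Gamma$ containing $N$ and a virtually unipotent representation $\theta$ of $\Gamma_v$ such that
\begin{enumerate}
\item $\theta$ is injective on $N_v$;
\item $\theta$ is trivial on $N_{v'}$ for every cusp $v'\notin\Gamma_v\cdot v$;
\item $\theta(\Stab_{\Gamma_v}(H))$ is finite for every $H\in S_v$.
\end{enumerate}
\end{proposition}

Let $C\subset\widetilde Y$ be the image of $C_v$. Let $S$ be the finite set of hyperplanes adjacent to $C$, with crossing graph $L=L_v/N_v$. For $s\in S$, let $h_s$ be the half-space not containing $C$, and $s^+$ its intersection with the carrier of $s$.

\subsection{A combination lemma}

We first assemble the hyperplanes around $C$ into a single quasiconvex subgroup. The argument is a cubical variant of the combination theorem of Baker and Cooper \cite{BC}. In this paragraph we use the CAT(0) metric of $\widetilde Y$, whose triangles are $\delta$-thin.

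Fix a vertex $c\in C$. By cubical thickening, choose for each $s\in S$ convex subcomplexes $Z_s^0\subset Z_s$, invariant and cocompact under $\Stab_\pi(s)$, such that $Z^0_s$ contains $c$ and $s$, and $Z_s$ contains the closed $(9\delta+3)$-neighborhood of $Z_s^0$. Choose $r$ such that, for all $s$, every vertex of $Z_s$ is at most $r$ edges away from $h_s$. Let $B$ be the union of the cubes having a vertex at most $r$ edges away from $C$. Choose finite convex subcomplexes $Z_*^0\supset B$ and $Z_*$, the second containing the closed $(9\delta+3)$-neighborhood of the first.

Apply Theorem \ref{thm:special}(1) to $Z_*$ and the $Z_s/\Stab_\pi(s)$, based at $c$, to get a finite index subgroup $\pi'<\pi$. Set $Q_s=\Stab_{\pi'}(s)$ and $Q_*=1$. For $i,j\in S\cup\{*\}$ and $g,g'\in\pi'$,
\begin{equation}\label{eq:conn}
gZ_i\cap g'Z_j\neq\varnothing\ \Longrightarrow\ gQ_i\cap g'Q_j\neq\varnothing .
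\end{equation}
Indeed, the images of $Z_i$ and $Z_j$ have connected intersection, so $gZ_i\cap g'Z_j$ contains some $g''c$. They are embedded, so $g''\in gQ_i\cap g'Q_j$. Note that $g''c$ then lies in $gZ_i^0\cap g'Z_j^0$.

Let $R$ be generated by the $Q_s$, and set $\widetilde U=R\cdot\bigcup_iZ_i$ and $\widetilde U^0=R\cdot\bigcup_iZ^0_i$. Both are connected. By \eqref{eq:conn}, $g\widetilde U\cap\widetilde U=\varnothing$ for $g\in\pi'-R$.

\begin{lemma}\label{lm:comb}
The subgroup $R$ is quasiconvex, and $\widetilde U$ is simply connected.
\end{lemma}
\begin{proof}
Consider a geodesic with endpoints in $\widetilde U^0$ that stays within $3\delta+1$ of $\widetilde U^0$. We claim that each of its points $q$ is within $3\delta$ of $\widetilde U^0$. Let $q_\pm$ be its points at distance $6\delta+2$ from $q$, or its endpoints if these are closer. Let $p_\pm\in g_\pm Z^0_{i_\pm}$ be closest points of $\widetilde U^0$ to $q_\pm$. Then $q$ lies in both $g_\pm Z_{i_\pm}$, so the convex sets $g_\pm Z^0_{i_\pm}$ share a point $p$. In the pentagon $q_-p_-p\,p_+q_+$, the point $q$ is within $3\delta$ of one of the four other sides. Each side $[q_\pm,p_\pm]$ is either a point of $\widetilde U^0$ or at distance at least $3\delta+1$ from $q$, and the remaining two sides lie in $\widetilde U^0$. This proves the claim.

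The largest distance from a geodesic to $\widetilde U^0$ depends continuously on its endpoints, and $\widetilde U^0$ is connected. Hence $\widetilde U^0$ is $3\delta$-quasiconvex. It follows that $R$ is quasiconvex and, by coning, that loops of $\widetilde U^0$ are null-homotopic in $\widetilde U$. Finally, a loop of $\widetilde U$ can be pushed into $\widetilde U^0$, because the sets $gZ_i\cap g'Z_j$ are convex and meet $gZ_i^0\cap g'Z_j^0$ when non-empty.
\end{proof}

By Theorem \ref{thm:special}(2), $R$ is malnormal in a finite index subgroup $\pi''<\pi'$. Let $\Gamma_v$ be the preimage of $\pi''$ in $\Gamma$. The aspherical complex $Y:=\widetilde Y/\pi''=X/\Gamma_v$ contains $U:=\widetilde U/R$, and $\pi_1U=R$. We regard $C\subset B\subset Z_*$ as subcomplexes of $U$.

\subsection{A retraction near the cusp}

Let $\cY$ be the orbispace obtained from $X/\Gamma_v$ by forgetting the isotropy outside $C$. Concretely, it is the space obtained, up to homotopy, by gluing $Y-C$ to the Borel construction of the action of $N_v$ on the open star of $C_v$. There are natural morphisms $\Gamma_v\to\pi_1\cY\to\pi''$, and the first kills $N_{v'}$ for $v'\notin\Gamma_v\cdot v$. Let $\cU\subset\cY$ be the part lying over $U$.

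\begin{lemma}\label{lm:retr}
There is a morphism $\varphi:\pi_1\cU\to N_v$ which is the identity on the isotropy group $N_v$ and kills all loops contained in the image of some $s^+$.
\end{lemma}
\begin{proof}
For a vertex $x\in\widetilde Y-C$, the set $I(x)=\{s\in S: x\in h_s\}$ is a non-empty clique of $L$. Along a geodesic from $x$ to $x'$ avoiding $C$, these cliques stay inside $I(x)\cup I(x')$, and consecutive ones are nested. One of them thus meets both $I(x)$ and $I(x')$. Consequently, if a geodesic from $h_s$ to $h_t$ avoids $C$, then $d_L(s,t)\leq3$.

Let $O_s$ be the complement of the half-space opposite to $h_s$. These open sets cover $\widetilde Y-C$. By the previous paragraph and the choice of $r$ and $B$,
\begin{equation}\label{eq:bgi}
(Z_s-B)\cap O_t\neq\varnothing\ \Longrightarrow\ d_L(s,t)\leq3 .
\end{equation}
Call $s$ a \emph{label} of a point $x\in U-C$ if $x\in Z_*\cap O_s$, or if $x$ lies in the image of $Z_s$ but not in $B$. Every point has a label. Two labels of the same point are at distance at most $6$, since \eqref{eq:conn} lifts the point to the intersection of the two relevant $Z_i$, where \eqref{eq:bgi} applies. Moreover, every point close to $x$ shares a label with $x$. For nearby points of $Z_*$ this holds because the $O_s$ are open. For the others it holds because the images of the $Z_s$ are closed and $B$ is interior to $Z_*$.

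Balls of radius $12$ in $L$ are evenly covered by $L_v$. Hence the lifts to $L_v$ of the set of labels of $x$ are the fibers of a principal $N_v$-covering of $U-C$. Over the open star of $C$ minus $C$, it is the covering by the open star of $C_v$ minus $C_v$: a point of the latter determines the members of $S_v$ crossing its open cube. So the covering extends to $\cU$, and we let $\varphi$ be its monodromy. By \eqref{eq:conn}, the image of $s^+$ avoids $C$ and all its points have the label $s$, so the covering is trivial over it.
\end{proof}

\subsection{The obstructions vanish}

\begin{proof}[Proof of Proposition \ref{prop:ext}]
Apply Theorem \ref{thm:special}(3) to $R<\pi''$, obtaining $\bar\pi$, and set $\cO=\cO_{\bar\pi}$. As $R/R'$ is finite, Lemma \ref{lm:vanish} gives $H^2(\pi'',R;\cO)=H^2(\bar\pi,R/R';\cO)=0$. The map $H^i(R;\cO)\to H^i(U;\cO)$ is bijective for $i=1$ and injective for $i=2$. Hence $H^2(Y,U;\cO)=0$, and by excision
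\begin{equation}\label{eq:obs}
H^2(\cY,\cU;\cO)=0 .
\end{equation}

Let $\mathfrak n$ be the rational Malcev Lie algebra of $N_v$, and let $\mathcal G=\exp(\mathfrak n\otimes\cO)\rtimes\bar\pi$. The subgroup $N_v\subset\exp(\mathfrak n\otimes1)$ commutes with $\bar\pi$. So $\varphi$ and the projection to $\bar\pi$ together define a morphism $\theta_0:\pi_1\cU\to\mathcal G$. The lower central series of $\mathfrak n$ presents $\mathcal G\to\bar\pi$ as a finite tower of extensions, whose kernels are finite direct sums of copies of the $\bar\pi$-module $\cO$. We lift $\pi_1\cY\to\bar\pi$ along this tower, agreeing with $\theta_0$ on $\cU$. At each stage the obstruction lies in a power of the group \eqref{eq:obs}. We thus obtain a morphism $\pi_1\cY\to\mathcal G$ extending $\theta_0$, and hence a morphism $\Gamma_v\to\mathcal G$.

This morphism satisfies (1) and (2). If $H\in S_v$ lies over $s$, then $\Stab_{\Gamma_v}(H)$ is represented by loops in the image of $s^+$. By Lemma \ref{lm:retr}, its image in $\mathcal G$ is conjugate into $R/R'$, which gives (3).

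It remains to reduce to finite dimension. Let $E$ be a faithful nilpotent representation of $\mathfrak n$. Then $\Gamma_v$ acts through $\mathcal G$ on $E\otimes\cO$, which has a finite invariant filtration with quotients $\cO$. Since $\Gamma_v$ is finitely generated, $E\otimes\cO$ is a union of finite-dimensional virtually unipotent submodules. We take for $\theta$ the one generated by $E\otimes1$.
\end{proof}

\section{Reflections along hyperplanes}\label{s:refl}

\subsection{The vectors}

\begin{proposition}\label{prop:gram}
There are a virtually unipotent representation $\sigma$ of $G$ on a space $V$, an invariant symmetric bilinear form $(\cdot,\cdot)$, and an equivariant family of vectors $u_A$, indexed by hyperplanes and cusps, such that $f(A,A'):=(u_A,u_{A'})$ satisfies:
\begin{enumerate}
\item $f(H,K)=0$ if the hyperplanes $H$ and $K$ are equal or cross;
\item $f(A,A')\geq1$ if $A$ and $A'$ are neighbors;
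\item for each cusp $v$ there is a positive function $F_v$ tending to infinity on $N_v$ such that, for all $w\in V$,
\[\sigma(p)w/F_v(p)\longrightarrow(w,u_v)u_v\qquad(p\to\infty\text{ in }N_v).\]
\end{enumerate}
There is also an invariant symmetric form $\varepsilon$ with $\varepsilon(u_v,\cdot)=0$ for all cusps $v$, such that $\varepsilon(u_H,u_K)$ lies in $\{0,1\}$, equals $1$ if $H=K$, and equals $0$ if $H$ crosses $K$.
\end{proposition}
\begin{proof}
We first obtain (3), together with $f(H,v)\neq0$ for $H\in S_v$, equivariantly under $\Gamma$. For a cusp $v$, apply Lemma \ref{lm:round} to the group $\theta(\Gamma_v)$ of Proposition \ref{prop:ext}. This gives a $\Gamma_v$-module $E_v$ with an invariant vector $u$. Induce it to the orthogonal sum $\bigoplus_{g\in\Gamma/\Gamma_v}gE_v$, and set $u_{gv}=gu$. Then take the orthogonal sum over representatives $v$ of the $\Gamma$-orbits of cusps. The group $N$ preserves every summand. Since $\Stab_\Gamma(v)=N_v\subset\Gamma_v$, the group $N_v$ acts trivially on all summands but $E_v$. This gives (3).

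Let $H\in S_v$. Averaging over the finite group $\theta(\Stab_{\Gamma_v}(H))$ gives a vector of $E_v$ that is fixed by this group and is not orthogonal to $u_v$. Summing its translates over $\Stab_\Gamma(H)/\Stab_{\Gamma_v}(H)$ only adds terms in other summands. So the fixed space of $\Stab_\Gamma(H)$ is not orthogonal to $u_v$. There are finitely many orbits of such pairs $(H,v)$. Hence a generic equivariant choice of fixed vectors $u_H$ has $f(H,v)\neq0$ for all of them.

Call the resulting module $V_0$. We pass to $G$ by tensor induction, as in \cite{DT}: set $V_1=\bigotimes_{g\in G/\Gamma}gV_0$ with the product form, and replace $u_A$ by $\bigotimes_g g\,u_{g^{-1}A}$. Both properties persist.

By cocompactness, $f$ takes finitely many values on pairs of equal or crossing hyperplanes. Let $q=\sum q_it^i$ be a monic rational polynomial of even degree $k>0$ vanishing at these values. Set $V_2=\bigoplus_{i=0}^kV_1^{\otimes i}$ with the form $\sum q_i(\cdot,\cdot)^{\otimes i}$, and replace $u_H$ by $\sum_iu_H^{\otimes i}$ and $u_v$ by $u_v^{\otimes k}$. Now (1) and (3) hold, and $f(H,v)>0$ for $H\in S_v$. Rescaling $u_v$ and $F_v$, we may assume $f(H,v)\geq1$.

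For $H,K\in S_v$, property (3) gives
\begin{equation}\label{eq:angle}
f(H,pK)/F_v(p)\longrightarrow f(H,v)f(K,v)\geq1 .
\end{equation}
So (2) fails for only finitely many orbits of pairs of neighboring hyperplanes. Apply Lemma \ref{lm:fill} to representatives of these, and let $\cT$ be the finite set of orbits of hyperplanes under the resulting subgroup. Set $V=V_2\oplus\Q^{\cT}$, and add to $u_H$ the basis vector of its orbit. Let two basis vectors pair to $0$ if the orbits are equal or contain crossing hyperplanes, and to a large positive integer otherwise. Then (1), (2) and (3) hold. Finally, $\varepsilon$ is the standard inner product on $\Q^{\cT}$, extended by zero.
\end{proof}

\subsection{The representation}

For a large integer $M$, to be fixed in Lemma \ref{lm:dom}, set
\[\ip{\cdot}{\cdot}=2\varepsilon-M(\cdot,\cdot),\qquad a(A,A')=-\ip{u_A}{u_{A'}},\qquad r_H(w)=w-\ip{u_H}{w}u_H .\]
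As $\ip{u_H}{u_H}=2$, the map $r_H$ is an orthogonal reflection. The reflections of crossing hyperplanes commute. Since $X$ is simply connected, the product $T(x,x')=r_{H_1}\cdots r_{H_n}$, taken along an edge path from $x$ to $x'$, depends only on $x$ and $x'$. Fix a regular vertex $o$. The formula
\[\rho(g)=T(o,go)\,\sigma(g)\]
defines a representation preserving $\ip{\cdot}{\cdot}$. We take $M$ sufficiently divisible, so that $\rho$ preserves the sum of $\Z^{\cT}$ and a $\sigma$-invariant lattice of $V_2$ containing the components of all the $u_H$. From now on we extend scalars to $\R$.

By Proposition \ref{prop:gram}(3), vectors fixed by $\sigma(N_v)$ are orthogonal to $u_v$. This applies to $u_v$, and to $u_H$ when $H$ meets $C_v$. Thus
\[\beta_v:=T(o,x)u_v\qquad(x\in C_v)\]
is isotropic and independent of $x$, and $\rho(g)\beta_v=\beta_{gv}$. Likewise, for $x$ in the carrier of $H$, the vector $\beta_H:=T(o,x)u_H$ is well defined up to sign.

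\section{Positivity and asymptotics along geodesics}\label{s:pos}

\subsection{Distortion across cusps}

Choose Euclidean norms $\|\cdot\|_x$ on $V$, for $x$ regular, with $\|\sigma(g)w\|_{gx}=\|w\|_x$. Let $\Delta(x,x')\geq1$ be the bi-Lipschitz constant between $\|\cdot\|_x$ and $\|\cdot\|_{x'}$. For a geodesic $\gamma$, let $\Delta(\gamma)$ be the product of these constants over consecutive regular vertices of $\gamma$.

\begin{lemma}\label{lm:chain}
There is $\kappa\geq2$, independent of $M$, with the following property. Let $\gamma$ be a shortest path, of length $d$, between disjoint convex subcomplexes $Z$ and $Z'$. There is a nested sequence $H_1,\dots,H_n$ of hyperplanes separating $Z$ from $Z'$ such that the carriers of $H_1$ and $H_n$ meet $Z$ and $Z'$ respectively, consecutive terms are neighbors, and
\[n\geq d/2D,\qquad\Delta(\gamma)\leq\kappa^d\prod_if(H_i,H_{i+1}).\]
\end{lemma}
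\begin{proof}
Let $x,x'$ be regular vertices joined to $C_v$ by edges dual to $H,K$, and let $H',K'\in S_v$ be equal to or cross $H,K$ respectively. For $p\in N_v$, we have $\Delta(x,px')=O(F_v(p)+F_v(p^{-1}))$. By \eqref{eq:angle} and the symmetry of $f$, this is $O(f(H',pK'))$ as $p\to\infty$. There are finitely many orbits of triples $(v,x,H')$. So there is $\kappa_0$ such that, for all such data,
\begin{equation}\label{eq:big}
\Delta(x,x')>\kappa_0\ \Longrightarrow\ f(H',K')\geq\Delta(x,x')/\kappa_0 .
\end{equation}
We also require $\Delta(x,x')\leq\kappa_0$ for adjacent regular vertices.

Let $Z_1,\dots,Z_k$ be the cores, in order, that $\gamma$ traverses between consecutive regular vertices with $\Delta>\kappa_0$. Set $Z_0=Z$ and $Z_{k+1}=Z'$. Consecutive $Z_i$ are disjoint; for instance, the hyperplane through which $\gamma$ enters $Z_1$ separates it from $Z$. For each $i$, take a longest nested sequence of hyperplanes separating $Z_i$ from $Z_{i+1}$. By maximality, its consecutive terms are neighbors and its extreme terms are adjacent to $Z_i$ and $Z_{i+1}$.

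Concatenate these sequences. The last term $H'$ before a core $Z_i$ is equal to or crosses the hyperplane through which $\gamma$ enters $Z_i$, since both are adjacent to $Z_i$ and separate it from the origin of $\gamma$. The same holds for the first term $K'$ after $Z_i$ and the exit hyperplane. By \eqref{eq:big}, $f(H',K')>0$, so $H'$ and $K'$ are disjoint and are neighbors. The bound on $\Delta(\gamma)$ follows from \eqref{eq:big} and Proposition \ref{prop:gram}(2).

Finally, a hyperplane crossed by $\gamma$ either meets one of $Z_1,\dots,Z_k$ or separates two consecutive $Z_i$. At most $D$ hyperplanes cross pairwise, so $d\leq kD+nD\leq2nD$.
\end{proof}

\subsection{Pencils and positive solutions}

Let $\gamma$ be a geodesic segment or ray starting at $x$. Order the hyperplanes it crosses by setting $H<K$ if $H$ separates $x$ from $K$. Incomparable hyperplanes cross. If $\gamma$ ends in a core $C_v$ which none of these hyperplanes meets, we may adjoin $v$ as a greatest element.

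\begin{definition}
The resulting ordered set is a \emph{pencil at $x$} if it is infinite or has a greatest element, called its \emph{top}. If $\gamma$ is non-trivial and starts in a core which none of the hyperplanes meets, we may \emph{augment} the pencil by adjoining that cusp as a least element.
\end{definition}

Every hyperplane or cusp is the top of a unique pencil at $x$. The hyperplanes can be crossed in any order compatible with $<$. So an infinite downward closed subset of a pencil is a pencil, and removing a finite proper downward closed subset gives a pencil at another vertex, called a \emph{tail}.

The \emph{back} and \emph{front} of a hyperplane of the pencil are its half-spaces containing and not containing $x$. For a cusp, both words mean its core. Let $d(x,K)$ be the distance from $x$ to the front of $K$. For $H<K$, let $d(H,K)$ be the distance from the back of $H$ to the front of $K$. Each value of $d(x,\cdot)$ or $d(H,\cdot)$ is taken at most $D+1$ times.

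A \emph{gallery} is a sequence $H_0<\dots<H_\ell$ of successive neighbors, and its \emph{weight} is $\prod_i\frac M4f(H_i,H_{i+1})$. For a real function $y$ on a pencil, possibly augmented, let $y_H^*$ be the supremum of the weight times $|y_{H_\ell}|$, over galleries of length $\ell\geq1$ starting at $H$. It is zero at the top.

\begin{definition}
The function $y$ is \emph{dominant at $H$} if $y_H\geq y_H^*$. It is a \emph{solution} if, for every $H$ other than the top,
\begin{equation}\label{eq:sol}
y_H=\sum_{K>H}a(H,K)\,y_K ,
\end{equation}
the sum converging absolutely. A solution is \emph{positive} if it is non-zero and everywhere dominant. We write $\mu(y)$ for its maximum over the minimal elements.
\end{definition}

\begin{lemma}\label{lm:dom}
For $M$ large enough, the following hold in all pencils.
\begin{enumerate}
\item If $y$ satisfies \eqref{eq:sol} at $H$ and is dominant at every $K>H$, then $y_H\geq3y_H^*$.
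\item If $y$ is a positive solution on a pencil at a regular vertex $x$, then for all $K$,
\[y_K\|u_K\|_x\leq M\,2^{-d(x,K)}\mu(y).\]
\end{enumerate}
\end{lemma}
\begin{proof}
By cocompactness, $\|u_A\|_x$ is bounded when $x$ is an endpoint of an edge dual to $A$, or when $x$ is adjacent to a core $C_v$ and $A$ is $v$ or meets $C_v$. This applies to the first and last regular vertices of the shortest paths used below. The paths with no regular vertex lie in a core, and form finitely many orbits. We absorb all these bounds into $\kappa$.

(1) Let $K>H$ and $d=d(H,K)$. Apply Lemma \ref{lm:chain} to the back of $H$ and the front of $K$, and add $H$ or $K$ to the sequence if it is a cusp. We get a gallery from $H$ to $K$, of length $\ell$ and weight $\omega$, with $\ell+1\geq d/2D$ and $|f(H,K)|\leq\kappa^d(4/M)^\ell\omega$. If $H$ and $K$ are not neighbors, then $\ell\geq2$, so $\ell-1\geq d/6D$. As $(4/M)^\ell\omega\geq1$, for large $M$ we obtain
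\[|a(H,K)|\leq M|f(H,K)|+2\leq8\kappa^d(4/M)^{\ell-1}\omega\leq\frac{2^{-d}\,\omega}{2(D+1)} .\]
So the non-neighbors contribute at most $\frac12y_H^*$ in absolute value to \eqref{eq:sol}.

The neighbors $K>H$ are finite in number, since they have $d(H,K)\leq D+2$. They satisfy $y_K\geq0$ and $a(H,K)\geq\frac78Mf(H,K)$. Dominance at these elements gives $y_H^*=\max_K\frac M4f(H,K)y_K$. They therefore contribute at least $\frac72y_H^*$.

(2) Apply Lemma \ref{lm:chain} to $\{x\}$ and the front of $K$, with $d=d(x,K)$. We get a gallery from a minimal element to $K$ with $\ell+1\geq d/2D$ and $\|u_K\|_x\leq\kappa^d(4/M)^\ell\omega$. Since $\omega y_K\leq\mu(y)$, the estimate holds for large $M$.
\end{proof}

We now fix $M$. By descending induction, a finite pencil carries a unique positive solution up to scale, and this solution vanishes nowhere.

Let $y$ be a positive solution on a pencil at $x$. Omitting the initial cusp if there is one, set
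\[w(y)=\sum_Ky_Ku_K,\qquad\beta(y)=T(o,x)\,w(y).\]
The series converges, by Lemma \ref{lm:dom}(2) applied to a tail. If $H$ is minimal and is not the top, \eqref{eq:sol} says that $w(y)$ is the image under $r_H$ of the sum over $K\neq H$, and that $\ip{u_H}{w(y)}=y_H$. So $\beta(y)$ is unchanged on passing to a tail. It equals $\pm y_A\beta_A$ if there is a top $A$, and
\begin{equation}\label{eq:coef}
y_H=|\ip{\beta_H}{\beta(y)}|\quad\text{for every $H$ other than the top.}
\end{equation}
This includes an initial cusp $v$, for which $y_v=-\ip{\beta_v}{\beta(y)}$. In particular
\begin{equation}\label{eq:neg}
\ip{\beta_v}{\beta_{v'}}<0\quad\text{for distinct cusps $v,v'$.}
\end{equation}
For $x$ regular, set $|\beta|_x=\|T(x,o)\beta\|_x$. These norms are $\rho$-equivariant. By Lemma \ref{lm:dom}(2) and the identity $\ip{u_H}{w(y)}=y_H$, the ratio $|\beta(y)|_x/\mu(y)$ is uniformly bounded above and below.

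\begin{lemma}\label{lm:supp}
Let $y$ be a positive solution on an infinite pencil. Its support is infinite and downward closed, and each element of the support lies below all but finitely many elements of the pencil.
\end{lemma}
\begin{proof}
Dominance shows that the support is downward closed. By \eqref{eq:sol}, each $H$ in the support starts an infinite chain $H=H_1<H_2<\cdots$ in the support. All but finitely many $K$ end a chain $K_1<\dots<K_m=K$ with no term below or equal to $H_m$. If such a $K$ were not above $H$, every $K_j$ would cross $H_1,\dots,H_m$, forming an $m$-grid.
\end{proof}

\begin{lemma}\label{lm:super}
Let $y$ be a positive solution, and $H$ a hyperplane of its support other than the top. Let $A$ be a hyperplane contained in the back of $H$, or a cusp whose core is. Then $\beta(y)$ is also the vector of a positive solution on a pencil with least element $A$, and
\[|\ip{\beta_A}{\beta(y)}|\geq\tfrac12\,|\ip{\beta_A}{\beta_H}|\;y_H>0 .\]
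\end{lemma}
\begin{proof}
Pass to a tail all of whose elements lie above $H$, which is possible by Lemma \ref{lm:supp}. In the infinite case, precede its ray by a shortest path from $A$, starting with an edge dual to $A$ if $A$ is a hyperplane. No hyperplane is crossed twice, and we get a pencil with least element $A$. In the finite case, take the pencil running from $A$ to the top. In both cases the new pencil contains $H$. Extend $y$ downwards by \eqref{eq:sol}. The extension is positive by Lemma \ref{lm:dom}(1), and has the same value at $H$ by \eqref{eq:coef}.

Let $c$ be the solution on $\{K\leq H\}$ with $c_H=1$, extended by zero, and let $z=y-\frac12y_Hc$. Then $z$ is dominant at the elements not below or equal to $H$, where it agrees with $y$. It is dominant at $H$ because $y_H\geq3y_H^*$. By descending induction it is dominant everywhere. So $y_A\geq\frac12c_Ay_H$, and we conclude by \eqref{eq:coef}.
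\end{proof}

\subsection{Limits of solutions}

Call a pencil \emph{complete} if it is infinite or if its top is a cusp.

\begin{lemma}\label{lm:cpt}
Let $y^n$ be positive solutions on pencils $\cW_n$ at a regular vertex $x$, with $\mu(y^n)=1$. Suppose that no hyperplane is the top of infinitely many $\cW_n$. Along a subsequence, $\beta(y^n)\to\beta(y)$, where $y$ is a positive solution on a complete pencil at $x$, each hyperplane of which belongs to $\cW_n$ for large $n$.
\end{lemma}
\begin{proof}
We may assume that the sets of hyperplanes of the $\cW_n$ converge pointwise. The limit $\cW$ is the set of hyperplanes crossed by a geodesic from $x$.

Suppose first that, for every $d$, the sets $\cW_n$ and $\cW$ eventually have the same hyperplanes within distance $d$ of $x$. If $\cW$ is finite, then $\cW_n$ is eventually constant, with a cusp as top. If $\cW$ is infinite, extract a pointwise limit $y$ of the functions $y^n\leq1$. By Lemma \ref{lm:dom}(2), the series $\sum y^n_Ku_K$ converge uniformly in $n$. So \eqref{eq:sol}, dominance and the normalization pass to the limit, and $\beta(y^n)\to\beta(y)$.

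Otherwise, after extraction, there are pairwise distinct hyperplanes $K_n\in\cW_n-\cW$ at bounded distance from $x$. Take them minimal. The elements below $K_n$ then lie in a fixed finite set, so we may assume that the $K_n$ are dual to edges at a fixed vertex. This vertex lies in a core $C_v$, and $K_n\in S_v$ for large $n$. In particular $\cW_n$ contains all hyperplanes separating $x$ from $C_v$.

Remove from $\cW_n$ the hyperplanes that meet $C_v$ or separate it from $x$. This leaves a tail at a vertex $x_v\in C_v$, which we may take constant, and $K_n$ is minimal in this tail. We may write $K_n=p_nK$ with $p_n\to\infty$ in $N_v$. Let $z^n$ be the translate by $p_n^{-1}$ of the solution on the tail, so that
\[\beta(y^n)=T(o,x_v)\,\sigma(p_n)\,w(z^n).\]
The vertex across $K$ from $x_v$ is regular. Lemma \ref{lm:dom}(2) at that vertex gives $w(z^n)=O(\mu(z^n))$. On the other hand, augmenting the pencil by $v$ and applying Lemma \ref{lm:dom}(1) gives $M\,(u_v,w(z^n))\geq\frac{3M}4\mu(z^n)$. By Proposition \ref{prop:gram}(3), the direction of $\sigma(p_n)w(z^n)$ tends to that of $u_v$. The norms $|\beta(y^n)|_x$ are bounded above and below, so a subsequence of $\beta(y^n)$ tends to a positive multiple of $\beta_v$. We take the pencil at $x$ with top $v$.
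\end{proof}

\begin{lemma}\label{lm:transv}
Let $y,y'$ be positive solutions on complete pencils at a regular vertex, where $y'$ is a limit, as in Lemma \ref{lm:cpt}, of solutions on finite pencils. Then $\ip{\beta(y)}{\beta(y')}\neq0$, unless the pencils have the same top, or are both infinite and $y,y'$ have the same support.
\end{lemma}
\begin{proof}
For two distinct cusps this is \eqref{eq:neg}. For a cusp and an infinite pencil, apply Lemma \ref{lm:super} to a hyperplane of the support that is far enough away.

Now let both pencils be infinite, with supports $E\neq E'$. By Lemma \ref{lm:supp}, an infinite intersection would force $E=E'$. So there are chains of $m$ hyperplanes in $E-E'$ and in $E'-E$, ending at $H$ and $H'$. No hyperplane of one chain separates the vertex from a hyperplane of the other, as $E$ and $E'$ are downward closed. If the fronts of $H$ and $H'$ met, the chains would therefore form an $m$-grid. So these fronts are disjoint.

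The tops $A_n$ of the pencils approximating $y'$ are eventually above $H'$, hence in the back of $H$. Lemma \ref{lm:super} applies to $A_n$, and in the limit
\[|\ip{\beta(y')}{\beta(y)}|\geq\tfrac12\,|\ip{\beta(y')}{\beta_H}|\,y_H .\]
The right-hand side is non-zero, by Lemma \ref{lm:super} applied to $y'$, $H'$ and $A=H$.
\end{proof}

\subsection{A Harnack inequality}

\begin{proposition}\label{prop:harnack}
There are $c_0,d_0>0$ with the following property. Let $y,y'$ be positive solutions on pencils at a regular vertex $x$, the second pencil being finite. Suppose that the pencils share no hyperplane, and that neither has as top a hyperplane within distance $d_0$ of $x$. Then
\[|\ip{\beta(y)}{\beta(y')}|\geq c_0\,|\beta(y)|_x\,|\beta(y')|_x .\]
\end{proposition}
\begin{proof}
Otherwise, take counterexamples with $c_0\to0$ and $d_0\to\infty$. By cocompactness we may fix $x$. Lemma \ref{lm:cpt} gives two limit solutions with orthogonal vectors, on complete pencils sharing no hyperplane. Each pencil contains a hyperplane, since $x$ is regular. So they have neither the same top nor the same support, which contradicts Lemma \ref{lm:transv}.
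\end{proof}

\begin{proposition}\label{prop:uniq}
Two positive solutions on infinite pencils at the same vertex, with the same support, are proportional.
\end{proposition}
\begin{proof}
We restrict both solutions $y,y'$ to their support $E$, which is a pencil. Let $x_j$ be the regular vertices of a ray defining it. For $H\in E$, we have $d(x_j,H)\to\infty$ by Lemma \ref{lm:supp}. So for large $j$, Proposition \ref{prop:harnack} applies to the tail at $x_j$ and the pencil at $x_j$ with top $H$. The reverse inequality holds with a uniform constant by cocompactness. By \eqref{eq:coef}, $y_H$ is therefore within a uniform factor of $|\beta_H|_{x_j}|\beta(y)|_{x_j}$, and likewise for $y'$. Using the same $j$ for two elements of $E$, we find a constant $c_1$ such that
\begin{equation}\label{eq:osc}
\sup_E\,y/y'\leq c_1\inf_E\,y/y'
\end{equation}
for all positive solutions $y,y'$ with support $E$.

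Let $t=\inf y/y'$. The solution $z=y-\frac t2y'$ is positive with support $E$, since
\[z_H^*\leq\tfrac13y_H+\tfrac t6y'_H\leq\tfrac12y_H\leq z_H .\]
By iteration, so is $y-(1-2^{-k})ty'$ for every $k$. Applying \eqref{eq:osc} to it and letting $k\to\infty$ gives $y=ty'$.
\end{proof}

\section{Characterization of relatively Anosov groups}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (iii) implies (ii), and (ii) implies (i) by \cite[Prop.~2.10]{TZ}. We assume (i) and prove (iii).

\emph{The representation.} Let $\bar V$ be the quotient of the span of the $\beta_v$ by the radical of $\ip{\cdot}{\cdot}$ on this span. The $\beta_v$ are rational. So the induced representation $\bar\rho$ preserves a lattice of $\bar V$ and a non-degenerate rational form, a multiple $b$ of which is integral. The $\beta_v$ are isotropic and satisfy \eqref{eq:neg}, so they define distinct points of $\PP(\bar V)$. The kernel of the projective action lies in every $P_v$, and is thus finite.

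Consider the closed convex cone generated by the $\beta_v$ in $\bar V$. It is invariant and has non-empty interior. If it contains $w$ and $-w$, then \eqref{eq:neg} shows that $w$ is orthogonal to all $\beta_v$, so $w=0$. Its interior therefore projects to an invariant properly convex domain.

\emph{Transversality.} Let $\Lambda\subset\PP(V)$ be the closure of the set of points $[\beta_v]$. By Lemma \ref{lm:cpt}, each point of $\Lambda$ has the form $[\beta(y)]$, where $y$ is a solution on a complete pencil at $o$ and is a limit of solutions on finite pencils. By Lemma \ref{lm:transv} and Proposition \ref{prop:uniq}, distinct points of $\Lambda$ are not orthogonal. They are isotropic, so $\Lambda$ embeds in $\PP(\bar V)$.

Let $(g_n)$ be an injective sequence in $G$. By integrality, $\|\bar\rho(g_n)\|\to\infty$. Hence any accumulation point $\ell$ of $\bar\rho(g_n)/\|\bar\rho(g_n)\|$ has totally isotropic image. This image is spanned by the vectors $\ell(\beta_v)$, each of which is zero or represents a point of $\Lambda$. So $\ell$ has rank one, and its image lies in $\Lambda$. Thus $\bar\rho(G)$ is $P_1$-divergent, and its limit flags have the form $(\xi,\xi^\perp)$ with $\xi\in\Lambda$. It is therefore transverse.

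For $p\in N_v$ and $x\in C_v$ we have $\rho(p)=T(o,x)\sigma(p)T(x,o)$. By Proposition \ref{prop:gram}(3), as $p\to\infty$,
\begin{equation}\label{eq:par}
p\,\xi\to[\beta_v]\quad\text{uniformly on compact subsets of }\Lambda-\{[\beta_v]\}.
\end{equation}
So the limit set is all of $\Lambda$, and $[\beta_v]$ is a parabolic point with stabilizer $P_v$.

\emph{The cusps are bounded.} Let $v'\neq v$. After translating $v'$ by $N_v$, a shortest path from $C_v$ to $C_{v'}$ has its second vertex $x$ in a fixed finite set of regular vertices. The pencils at $x$ with tops $v$ and $v'$ share no hyperplane. By Proposition \ref{prop:harnack}, the translate of $[\beta_{v'}]$ lies in a fixed compact subset $\Lambda_0$ of $\Lambda-\{[\beta_v]\}$. So $N_v\Lambda_0$ is dense in $\Lambda-\{[\beta_v]\}$. It is also closed there by \eqref{eq:par}, so $[\beta_v]$ is bounded parabolic.

\emph{The other points are conical.} Let $\xi\in\Lambda$ not be one of the $[\beta_v]$, and fix a cusp $v$. By Lemma \ref{lm:super}, $\xi=[\beta(y)]$ for a positive solution on an infinite pencil with least element $v$. The corresponding ray contains infinitely many regular vertices $g_jx$ in a single orbit. At each of them, Proposition \ref{prop:harnack} applies to the tail and to the pencil with top $v$. By equivariance of the norms, the pairs $(g_j^{-1}\xi,g_j^{-1}[\beta_v])$ stay in a compact set of pairs of distinct points. By the convergence property, either $\xi$ or $[\beta_v]$ is conical. A parabolic point is never conical \cite{Tuk}, so $\xi$ is.
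\end{proof}

\section{Aspherical manifolds with nilmanifold boundary}\label{s:ex}

We first recall relative strict hyperbolization, following \cite[\S3]{LR}. Take a compact connected triangulated $n$-manifold, $n\geq2$, with non-empty aspherical boundary $\Sigma$. Cone off each boundary component and apply Gromov's hyperbolization. The result is a non-positively curved cube complex $Z$ that folds onto $[0,1]^n$, in which the links of the cone vertices triangulate the components of $\Sigma$.

Charney and Davis \cite{CD} cut a closed arithmetic manifold $\HH^n/\Pi$ of simplest type along $n$ mutually orthogonal totally geodesic hypersurfaces. They obtain a manifold with corners $J$, whose faces are indexed by those of $[0,1]^n$ and whose $0$-faces are points. Replace each cube of $Z$ by the corresponding face of $J$, and remove small open neighborhoods of the cone vertices. This gives a compact aspherical manifold $W$ with $\pi_1$-injective boundary $\Sigma$, and $\pi_1W$ is hyperbolic relative to the boundary subgroups \cite{Bel}.

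Lafont and Ruffoni \cite{LR} constructed a cocompact action of $\pi_1W$ on a CAT(0) cube complex, which is not relatively geometric. We obtain a relatively geometric one by cubulating the piece $J$ itself.

\begin{proposition}\label{prop:hyp}
The group $\pi_1W$, with its boundary subgroups, is relatively cubulated.
\end{proposition}
\begin{proof}
Call \emph{mirrors} the lifts to $\HH^n$ of the $n$ hypersurfaces. By \cite{BHW}, $\Pi$ acts freely and cocompactly on the CAT(0) cube complex dual to a locally finite invariant family of hyperplanes of $\HH^n$, and we may include the mirrors in this family. Subdivide the complex and cut its quotient along the mirrors. This gives a compact non-positively curved cube complex $J'$ with faces.

In the cube complex, a finite family of mirrors and of half-spaces bounded by mirrors has a common point as soon as its members meet pairwise. The same is true in $\HH^n$. Indeed, mirrors are disjoint or orthogonal, so projecting a common point of all members but one onto the last member keeps it in the others. Pairwise intersections are the same in the two spaces. Hence the chambers cut out by the mirrors, and their faces, correspond equivariantly. All of them are convex, so there is a homotopy equivalence $J\to J'$ restricting to a homotopy equivalence on each face. In particular the $0$-faces of $J$ correspond to compact contractible faces of $J'$.

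Let $Z'$ be obtained from $Z$ by using $J'$ instead of $J$. A vertex link of $Z'$ is the join of a vertex link in a face of $J'$ with the link of a cube of $Z$, so it is flag. A cone vertex with link $\Sigma_i$ is replaced by a contractible complex $C_i$, with a neighborhood $C_i\times\mathrm{Cone}(\Sigma_i)$. The equivalences on faces assemble to a homotopy equivalence between $W$ and $Z'-\bigcup C_i$ that respects the boundary subgroups.

The metric completion of the universal cover of $Z'-\bigcup C_i$ is a simply connected cube complex. Its new links are joins of links in $C_i$ with the universal cover of $\Sigma_i$, so they are flag and the complex is CAT(0). The group $\pi_1W$ acts on it cocompactly. The cells of the copies of the $C_i$ have the conjugates of the $\pi_1\Sigma_i$ as stabilizers, and the action is free elsewhere.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nil}]
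Apply Proposition \ref{prop:hyp} to a connected manifold bounded by $\Sigma$, and then apply Theorem \ref{thm:main}. The kernel is trivial because $\pi_1W$ is torsion-free. A closed nilmanifold is parallelizable, so it bounds.
\end{proof}

\begin{remark}
Proposition \ref{prop:ext} cannot be replaced by a virtual retraction onto a cusp group. Take $W$ oriented, with $\partial W$ a three-dimensional Heisenberg nilmanifold. Endomorphisms of the Heisenberg Lie algebra have non-negative determinant, so maps between finite covers of $\partial W$ have non-negative degree. A retraction of a finite cover $W'$ onto one boundary component would thus have positive total degree on $\partial W'$, which is impossible. This conflicts with the statement of \cite[Thm.~1.6]{EG22} when the subgroup there is peripheral. That theorem is not used in the present article.
\end{remark}

\end{document}
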